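# Optimal Early Detection of Transient Chaos from Scalar Time Series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-time Lyapunov indicators recognize transient chaos once it has collapsed. We prove that it can be recognized much earlier, and we determine how early. Consider an unknown $C^s$ unimodal return map, $s\ge3$, just past a boundary crisis. Let $T$ be its mean lifetime and $\sigma$ the size of the measurement errors. An equation-free test certifies that the chaos is transient, without false alarms, after order $T^{2/s}+\sigma T^2$ observations, whenever this number is small compared with $T$. Combined with an occupancy count, it estimates $T$ consistently from a vanishing fraction of one transient and flags the exact step at which the collapse begins. No method succeeds with a record of smaller order. Warning a substantial fraction of the lifetime ahead is therefore possible when $\sigma T\to0$ and impossible when $\sigma T\to\infty$. The bounds match up to constants for bounded noise, and up to a factor $\sqrt{\log T}$ for Gaussian noise.

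> A chaotic signal can look permanent for a long time and then stop abruptly. Long before it stops, however, it has several near escapes, and the dynamics magnifies the small differences between them. We show that these events reveal whether an exit exists and how wide it is. They do so when the measurement error is smaller than the exit. When the error is much larger, no analysis of the record gives a substantial warning.

## I. Introduction

A chaotic attractor that collides with its basin boundary is replaced by a chaotic transient [1,2]. Just past such a boundary crisis, an orbit behaves as before for a long random time and then leaves for another state. An observer who has one scalar record and no equations wants to know whether the chaos will end, and when.

Manivelan, Velichko and Manimehan [3] approach this problem through finite-time Lyapunov exponents. They obtain an exponent from the growth of nearest-neighbor forecast errors and refine it by regression on Poincaré occupancy grids. In three simulated records, their indicator separates the chaotic stage from the stage that follows, down to a signal-to-noise ratio of 20 dB. Related work extends forecast-error profiles to negative exponents [4]. However, a chaotic transient has a positive exponent just as an attractor does. A threshold on the exponent reveals transience only at the collapse, which takes on average one lifetime $T$.

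Other methods go further with additional information. Chaotic saddles can be characterized from ensembles of completed transients [5]. Crises can be predicted when the equations have a sparse expansion [6], or by reservoir computers trained at several parameter values [7]. The closest work is that of Pershin *et al.* [8]. They trained an echo state network on a turbulent segment containing no collapse and recovered the lifetime distribution. They also observed that the segment had to contain an excursion toward the laminar state. These results are numerical, while rigorous escape-rate formulas [9] presuppose a known map and hole. We know of no earlier upper or lower bound on the record length needed to tell a transient from an attractor.

We determine this length for smooth unimodal return maps. As in [3], we combine multi-step forecasts with occupancy, but we use them to measure the escape rate. Theorem 1 reduces the detection time from $T$ to $T^{2/s}+\sigma T^2$. Theorem 2 estimates the lifetime and identifies the collapse step. Theorem 3 shows that the detection time cannot be improved.

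Several ingredients are classical. Exploiting later observations to overcome measurement noise goes back to shadowing and trajectory fitting [10]. We also use linearization at a fixed point [11], Steffensen-type extrapolation, the Koebe distortion principle [12], coupling for expanding maps [13], and Le Cam's two-point method [14]. The exponential lifetime law is well known [2,9]. We derive it because we need uniformity over the unknown map.

## II. Methodology

Let $x_{t+1}=f(x_t)$, where $f$ is unimodal on $I=[p,q]$, has its maximum at $c$, and satisfies $f(p)=f(q)=p$. Define the overshoot, the hole, the collapse time and the mean lifetime by

$$
\varepsilon=f(c)-q,\qquad J=\{x:f(x)>q\},\qquad \tau=\min\{t:x_t\notin I\},\qquad T=\mathbb E\tau .
$$

If $\varepsilon\le0$, no orbit leaves $I$. If $\varepsilon>0$, an orbit leaves one step after entering $J$. Nothing is assumed about its later fate, which may be a fixed point or a periodic orbit.

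The record satisfies $|y_t-x_t|\le\eta$ for $t<\tau$. Gaussian errors are treated in Sec. III D. The method is given $\eta$ and the regularity bounds $s,B$ of Sec. II C, but none of $f,p,q,c,T$. It uses a small constant $\delta_0$ and a large constant $C_*$, which depend only on $s,B$ and are fixed in the proofs.

### A. Forecast Fans and the Alarm

An orbit passing at distance $h$ from $c$ lands at distance of order $h^2$ from $p$ and then drifts away geometrically. When it reaches distance $h$, the overshoot has been magnified to order $\varepsilon/h$, while the measurement error is still $\eta$. The following pattern captures several such passages.

Let $h\le\delta_0$ be a power of $1/2$ with $\eta\le\delta_0h$. A *fan of scale $h$* consists of times $t_1,\dots,t_{2s}$, a horizon $n\ge2$ and a marked index $k$. Writing $\Delta_{i,j}=y_{t_i+j+1}-y_{t_i+j}$, we require:

- **(F1)** $h\le y_{t_{i+1}}-y_{t_i}\le3h$ for $i<2s$.
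- **(F2)** $y_{t_i+2}+\sqrt h\le y_{t_i}\le y_{t_i+1}-\sqrt h$ for all $i$.
- **(F3)** $|\Delta_{i,j}|\le h$ for all $i$ and $2\le j<n+s$.
- **(F4)** $\Delta_{k,n}\ge h/(4B^s)$.

The $n$-step forecast $P$ is the polynomial of degree less than $2s$ with $P(y_{t_i})=y_{t_i+n}$ for all $i$. The fixed-point estimate $\hat p$ is the value at $0$ of the polynomial of degree less than $s$ through the points $(\Delta_{k,j},y_{t_k+j})$, $n\le j<n+s$. A fan with repeated abscissae is discarded. Put

$$
W=[y_{t_1}-h,\;y_{t_{2s}}+h],\qquad W^\circ=[y_{t_1}+h/2,\;y_{t_{2s}}-h/2].
$$

The fan *raises the alarm* if

$$
\min_{W^\circ}P<\hat p-e(h),\qquad e(h)=C_*(h^{s-1}+\eta). \tag{1}
$$

The alarm time $A$ is the first $N$ for which $y_0,\dots,y_N$ contains such a fan.

### B. Geometry-Guided Lifetime Estimator

Given $y_0,\dots,y_N$ with $N\ge A$, take a fan of least scale among those raising the alarm. With $b=N^{-1/2}$, set

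$$
\hat J=\{x\in W:P(x)<\hat p\},\qquad
\hat\omega=\frac{\#\{t<N:|y_t-y_{t_1}|\le b\}}{2bN},\qquad
\hat T=\frac1{\hat\omega|\hat J|}. \tag{2}
$$

Here $|\cdot|$ denotes length. The forecast supplies the width of the hole, and the occupancy $\hat\omega$ supplies the rate at which its neighborhood is visited.

**Algorithm 1.**

1. Search the record for fans and compute $P$ and $\hat p$ for each.
2. If a fan satisfies (1), declare the chaos transient.
3. Compute $\hat J$ and $\hat T$ from (2).
4. Announce the collapse at the first later time $t$ with $y_t\in\hat J$.

### C. System Dynamics and Orbit Statistics

Fix an integer $s\ge3$ and $B\ge2$. The class $\mathcal F(s,B)$ consists of the $C^s$ maps above that satisfy:

- **(A1)** $|f^{(j)}|\le B$ for $1\le j\le s$, and $(c-x)f'(x)\ge(x-c)^2/B$ on $I$.
- **(A2)** $f(x)-x\ge(x-p)/B$ on $[p,c]$.
- **(A3)** In some increasing $C^3$ coordinate $\chi$ with $\chi',1/\chi',|\chi''|,|\chi'''|\le B$, the Schwarzian derivative of $f$ is nonpositive on $I\setminus(J\cup\{c\})$.
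- **(A4)** $\varepsilon\le\varepsilon_0$, where $\varepsilon_0=\varepsilon_0(s,B)>0$ is small.

For $B\ge10$, the class contains $ax(1-x)$ with $3\le a\le4+4\varepsilon_0$. The coordinate $\chi$ allows for an unknown monotone sensor.

Constants $C$ and $\theta\in(0,1)$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $s,B$ and may change between lines. All limits are uniform over the class.

Let $\beta\in(c,q)$ be the second fixed point, let $\beta'<c$ satisfy $f(\beta')=\beta$, and put $U=[\beta',\beta]$. In probabilistic statements, $\varepsilon\ge0$ and $x_0$ is uniform on $U$.

Since $f'(p)\ge1+1/B$ and $|f''|\le B$, we have $c-p\ge1/B$. The bound $|f'|\le B$ then gives $q-\beta\gtrsim1$ and $\beta'-p\gtrsim1$. For $\varepsilon\ge0$ it also gives $\beta-c\gtrsim1$ and $c-\beta'\gtrsim1$. By (A1), $|J|\asymp\sqrt\varepsilon$ for $\varepsilon>0$. By (A2) and monotonicity on $[c,q]$,

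$$
|f(x)-x|\gtrsim\min\{x-p,\,|x-\beta|\}\qquad(x\in I). \tag{3}
$$

**Lemma 1.** *Let $0\le\varepsilon\le\varepsilon_0$ and $N\ge2$. There is a number $\omega\asymp1$ with the following properties.*

*(a) For a Borel set $Z\subset U$, the probability that $x_t\in Z$ for some $t\le N$ with $t<\tau$ is $O(N|Z|)$.*

*(b) For an interval $Z\subset U$, the probability that $\tau>N$ and $x_t\notin Z$ for all $t\le N/2$ is $O(1/(N|Z|))$.*

*(c) If $\varepsilon>0$, then $T\asymp1/|J|\asymp\varepsilon^{-1/2}$ and $\mathbb P(\tau\le N)\lesssim N/T$. As $\varepsilon\to0$, we have $\omega|J|T\to1$, and $\tau/T$ converges in law to a unit exponential.*

*(d) Suppose $N/T\to0$, and let $Z\ni c$ be intervals with $|Z|\to0$ and $N|Z|\to\infty$. Then $\#\{t<N:x_t\in Z\}/(\omega N|Z|)\to1$ in probability.*

*Proof. Step 1: the return map.* Let $\psi_-,\psi_+:I\to I$ be the left and right inverse branches of $f$. The first-return map to $U$ has inverse branches

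$$
g_a=\psi_\pm\circ\psi_+\circ\psi_-^{\,r-2},\qquad a=(\pm,r),\quad r\ge2,
$$

with return time $r$. The intervals $g_a(U)$ tile $U\setminus J$ up to a null set. If $\varepsilon>0$, add an artificial branch from $U$ onto $\bar J$, affine in the coordinate $\chi$, with return time $1$.

Let $z_k$ be the orbit of $x_0$ under the resulting map of $U$. Let $S_k$ be the sum of its first $k$ return times, and let $H=\min\{k:z_k\in J\}$. Then $z_k=x_{S_k}$ for $k\le H$, and $\tau=S_H+1$.

Every composition $g$ of branches extends to $(p,q)$ and has nonnegative Schwarzian derivative in the coordinate $\chi$. In that coordinate, $|g'|^{-1/2}$ is positive and concave. Its logarithmic derivative is therefore bounded by the reciprocal distance to the endpoints. Thus, for a constant $D$ and any composition $g$ of $k$ branches,

$$
|(\log|g'|)'|\le D,\qquad |g'|\lesssim\theta^k\qquad\text{on }U. \tag{4}
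$$

For the second bound, note that each $g_a(U)$ omits a fixed fraction of $U$. By the first bound, each additional branch shortens $g(U)$ by a fixed factor.

The same distortion bound and (A2) show that $\psi_-^j$ and $\psi_+\psi_-^j$ have derivatives $O(\theta^j)$ on $U$. By (A1), the preimage of an interval of length $\ell$ has measure $O(\sqrt\ell)$. Hence the return time has exponential tails.

*Step 2: mixing.* Let $\mathcal C$ be the convex set of probability densities on $U$ whose logarithms are $D$-Lipschitz. Its members are $\asymp1$. By (4), the density of $z_k$, conditioned on any event determined by the first $k$ branches, lies in $\mathcal C$.

Let $\mathcal Lu=\sum_a|g_a'|\,u\circ g_a$. By (4), a fixed power $\mathcal L^{k_0}$ reduces a log-Lipschitz constant $4D$ to $2D$. A density with constant $2D$ can be written as $\gamma/|U|+(1-\gamma)\tilde u$, where $\gamma>0$ is fixed and the density $\tilde u$ has constant at most $4D$. The uniform parts cancel in the difference of two densities. Iterating gives an invariant density $\rho\in\mathcal C$ with

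$$
\sup_U|\mathcal L^ku-\rho|\lesssim\theta^k\qquad(u\in\mathcal C). \tag{5}
$$

Put $\bar r=\int r\rho$ and $\omega=\rho(c)/\bar r$.

*Step 3: counts.* By (5), return times $k$ steps apart have covariance $O(\theta^k)$. Hence $\mathbb E(S_M-M\bar r)^2\lesssim M$.

Let $Z$ be an interval. The event $z_j\in Z$ is decided by the first $j+\lfloor k/2\rfloor$ branches, unless $z_j$ lies in one of two intervals of length $O(\theta^{k/2})$ at the ends of $Z$. Given those branches, $z_{j+k}\in Z$ has probability $(1+O(\theta^{k/2}))\int_Z\rho$. The two events therefore have covariance $O(|Z|\theta^{k/2})$.

Consequently, the number of $k<M$ with $z_k\in Z$ has mean $M\int_Z\rho+O(|Z|)\asymp M|Z|$ and variance $O(M|Z|)$. Chebyshev's inequality with $M=\lfloor N/(4\bar r)\rfloor$ proves (b). Part (a) holds because each $z_k$ has bounded density. Once (c) is known, part (d) follows by taking $M=\lfloor(1\pm\gamma)N/\bar r\rfloor$ with $\gamma$ arbitrarily small.

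*Step 4: lifetime.* Let $u_k\in\mathcal C$ be the density of $z_k$ given $H\ge k$, and put $\ell=\lceil|J|^{-1/2}\rceil$. For $k\ge\ell$, the density $\mathcal L^\ell u_{k-\ell}$ is a mixture of $u_k$ and another member of $\mathcal C$. The latter has weight $O(\ell|J|)$. By (5), $u_k=\rho+o(1)$ uniformly for $k\ge\ell$.

Thus $\mathbb P(H=k\mid H\ge k)$ is always $\asymp|J|$, and equals $(1+o(1))\rho(c)|J|$ for $k\ge\ell$. It follows that $\rho(c)|J|H$ converges to a unit exponential, with convergence of the mean. Moreover,

$$
\mathbb ES_H=\sum_{k\ge0}\mathbb P(H\ge k)\int_{U\setminus J}r\,u_k=(1+o(1))\,\bar r\,\mathbb EH .
$$

The concentration and monotonicity of $S_M$ transfer the exponential limit to $\tau$. The bound on $\mathbb P(\tau\le N)$ is (a) with $Z=J$. ∎

For $\varepsilon=0$, this construction gives an absolutely continuous invariant measure with positive Lyapunov exponent. The chaos is then permanent.

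## III. Results

### A. Evaluation of the Forecast

For the proofs only, continue $f$ beyond $I$ by its degree-$s$ Taylor polynomials at $p$ and $q$. Let $\mu=f'(p)$. On a neighborhood of $p$ of size $\asymp1$, there is a linearizing coordinate $K$ with

$$
K(p)=0,\qquad K\circ f=\mu K,\qquad K'\asymp1 .
$$

The derivatives of $K$ and $K^{-1}$ up to order $s$ are $O(1)$. To see this, let $\psi$ be the local inverse of $f$ and define $\log K'=\sum_{j\ge0}\log(\mu\psi'\circ\psi^j)$. The chain rule and induction on the order of the derivative give $\|\psi^j-p\|_{C^s}\lesssim\theta^j$. The series therefore converges in $C^{s-1}$ with uniform bounds.

When $|\varepsilon|$ is small, define $Q=K\circ f\circ f$ on a neighborhood $V$ of $c$ of size $\asymp1$. Since $-f''(c)\asymp1$ and $-f'(q)\asymp1$, we may choose $V$ so that

$$
Q''\asymp1,\qquad Q'(c)=0,\qquad |Q(c)|\asymp|\varepsilon|,\qquad \{Q<0\}=J. \tag{6}
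$$

The first $s$ derivatives of $Q$ are $O(1)$.

**Lemma 2.** *Consider a fan whose underlying states all lie in $I$, and put $\Lambda=\mu^{n-2}$. For suitable $\delta_0,\varepsilon_0,C_*$, the function $F=K^{-1}(\Lambda Q)$ is defined on $W\subset V$, and*

$$
|(P-\hat p)-(F-p)|\le e(h)\qquad\text{on }W. \tag{7}
$$

*If $\varepsilon>0$ and $c\in W$, then $\Lambda\asymp1/h$.*

Note that $F-p$ has the sign of $Q$ and size $\asymp\Lambda|Q|$.

*Proof. Step 1: location of the fan.* Write $x_{i,j}=x_{t_i+j}$. By (F3) and (3), each $x_{i,j}$ with $2\le j<n+s$ lies within $O(h)$ of $p$ or $\beta$. By (F2), $f(x_{i,0})>x_{i,0}$. Hence $x_{i,0}<\beta$ and $x_{i,2}\le\beta-\sqrt h/2$. So $x_{i,2}$ is near $p$, and steps of size at most $2h$ cannot cross to $\beta$. Therefore

$$
0\le x_{i,j}-p\lesssim h\qquad(2\le j\le n+s).
$$

Condition (F2) also gives $f(x_{i,1})<x_{i,1}$, so $x_{i,1}>c$. On $[c,q]$, (A1) gives $f(x)-p\gtrsim q-x$. Thus $f(x_{i,0})=x_{i,1}\ge q-Ch$. It follows that $\varepsilon\ge-Ch$ and $(x_{i,0}-c)^2\lesssim\varepsilon_0+h$. Hence $|\varepsilon|$ is small, $W\subset V$, and

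$$
0\le\Lambda Q(x_{i,0})=K(x_{i,n})\lesssim h. \tag{8}
$$

A second divided difference of (8) at three consecutive nodes is $O(1/h)$. By (6) it is also $\asymp\Lambda$. So $\Lambda\lesssim1/h$.

*Step 2: the forecast.* Put $g(v)=\Lambda Q(y_{t_1}+hv)$, where $v$ runs over the bounded interval corresponding to $W$. For $2\le j\le s$,

$$
|g^{(j)}|\lesssim\Lambda h^j\lesssim h^{j-1}.
$$

Together with (8) at two nodes, this gives $|g|,|g'|\lesssim h$. In particular, $F$ is defined on $W$ and $|F'|\lesssim1$.

Replace $g$ and $K^{-1}$ by their Taylor polynomials of degree $s-1$ at $0$. This changes $F$ by $O(h^{s-1})$. The coefficient of $v^j$, $j\ge1$, is $O(h^{j/2})$ in the polynomial for $g$, and hence also in the composition. Discarding the powers $j\ge2s$ costs $O(h^s)$. So $F$ is within $O(h^{s-1})$ of a polynomial of degree less than $2s$.

By (8), $F(x_{i,0})=x_{i,n}$, so $|F(y_{t_i})-y_{t_i+n}|\lesssim\eta$. In the variable $v$, the nodes are at least $1$ apart in a bounded interval. Interpolation at these nodes has bounded norm, and therefore

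$$
\sup_W|P-F|\lesssim h^{s-1}+\eta .
$$

*Step 3: the fixed point.* Near $p$, the function $G=f-\mathrm{id}$ has an inverse with bounded derivatives up to order $s$, and $G^{-1}(0)=p$. The increments $d_j=G(x_{k,j})$ satisfy $d_n\gtrsim h$ by (F4), and $d_{j+1}\ge(1+1/(2B))d_j$.

For small $\delta_0$, the $s$ abscissae $\Delta_{k,j}$ thus lie in $[0,h]$ and are separated by $\gtrsim h$. Also $|G^{-1}(\Delta_{k,j})-y_{t_k+j}|\lesssim\eta$. Taylor approximation and bounded interpolation give $|\hat p-p|\lesssim h^s+\eta$. This proves (7).

Finally, suppose $\varepsilon>0$ and $c\in W$. Then $Q(x_{k,0})\le Q(c)+Ch^2\le Ch^2$, whereas $\Lambda Q(x_{k,0})=K(x_{k,n})\gtrsim d_n\gtrsim h$. Hence $\Lambda\gtrsim1/h$. ∎

### B. Performance of the Alarm

**Lemma 3.** *Let $\varepsilon>0$, and let $h$ be an admissible scale with $h\ge C|J|$ for a sufficiently large $C$. With probability $1-O(1/(Nh)+N/T)$, we have $\tau>N$ and the record $y_0,\dots,y_N$ contains a fan of scale $h$ with $c\in W^\circ$.*

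*Proof.* We may assume that $Nh$ is large. For $1\le i\le2s$, let $Z_i$ be the interval of length $h/2$ centered at $c+(2i-2s-1)h$. By Lemma 1(b,c), with the stated probability, $\tau>N$ and each $Z_i$ is visited at some time $t_i\le N/2$. Then (F1) holds and $c\in W^\circ$.

By (6), $Q\asymp h^2$ on each $Z_i$. Thus $x_{i,1}=q-O(h^2)$ and $x_{i,2}-p\asymp h^2$, which gives (F2).

Mark the index $k$ with the largest $x_{k,2}$. Both $f$ and $G$ increase near $p$, so this passage has the largest increments $d_j$. They start at $d_2\asymp h^2$ and grow at each step by a factor in $[1+1/(2B),B]$. Choose $n$ with

$$
d_{n+s-1}\le h/2<d_{n+s}.
$$

Then $n\ge2$ and $n+s\lesssim\log(1/h)$, so the fan ends before time $N$. Also $d_n>h/(2B^s)$. Since $\eta\le\delta_0h$, conditions (F3) and (F4) follow. ∎

**Theorem 1.** *Let $f\in\mathcal F(s,B)$. The errors may be arbitrary, subject to the bound $\eta$.*

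*(i) If $\varepsilon\le0$, the alarm is never raised, whatever the initial point in $I$.*

*(ii) If $\varepsilon>0$ and $N_*=T^{2/s}+\eta T^2$, then for every $N\ge1$,*

$$
\mathbb P(A\le N<\tau)\ge1-C\left(\frac{N_*}{N}+\frac NT\right).
$$

*Proof.* (i) The orbit stays in $I$. For any fan, $Q\ge0$ and so $F\ge p$. Then (7) contradicts (1).

(ii) For a fan with $c\in W^\circ$, Lemma 2 gives $p-F(c)\asymp\varepsilon/h$. By (7), this fan raises the alarm once $he(h)/\varepsilon$ is below a small constant. Since $\varepsilon\asymp T^{-2}$,

$$
he(h)/\varepsilon\lesssim(hN_*)^s+hN_* . \tag{9}
$$

Choose a dyadic $h\asymp\gamma/N_*$, where the constant $\gamma$ is small enough for this purpose and for $h\le\delta_0$.

We may assume that $N_*/N+N/T$ is small, since otherwise the claim is trivial. Then $N_*/T$ is small. Hence $h/|J|\asymp\gamma T/N_*$ is large, and $\eta/h\lesssim N_*^2/(\gamma T^2)$ is small. Lemma 3 completes the proof. ∎

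If $T\to\infty$ and $\eta T\to0$, take $N\approx\sqrt{N_*T}$. Theorem 1 and Lemma 1(c) give $A/\tau\to0$ in probability, so almost the whole lifetime remains when the alarm sounds. The errors may be far larger than the overshoot $\varepsilon\asymp T^{-2}$ whose sign is being certified.

### C. Quantitative Performance of the Lifetime Estimator

**Theorem 2.** *Suppose that $\varepsilon>0$, $N/N_*\to\infty$ and $N/T\to0$. Then:*

*(i) $\hat T/T\to1$ in probability.*

*(ii) $(\tau-N)/\hat T$ converges in law to a unit exponential.*

*(iii) With probability tending to one, the first $t>N$ with $y_t\in\hat J$ is exactly $\tau-1$.*

*Proof.* Choose a dyadic $h_1\asymp(NN_*)^{-1/2}$. Then $Nh_1$ and $Th_1$ tend to infinity, while $N_*h_1$ and $\eta/h_1$ tend to zero. By Lemma 3 and (9), with probability tending to one, $\tau>N$ and a fan of scale $h_1$ raises the alarm. The selected fan then has scale $h\le h_1$.

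By (1) and (7), its interval $W^\circ$ meets $J$. Its nodes lie outside $J$, because $\tau>N$. Since $J$ is an interval, $J\subset(x_{t_1},x_{t_{2s}})\subset W$. Thus $c\in W$ and $\Lambda\asymp1/h$. Now (7) and (9) yield

$$
\{Q<-a\}\subset\hat J\subset\{Q<a\},\qquad a=Ch_1e(h_1)=o(\varepsilon), \tag{10}
$$

where $a$ is deterministic.

The length of a sublevel set of a convex function is concave in the level. Hence the two outer sets in (10) have lengths $|J|(1+O(a/\varepsilon))$, and $|\hat J|/|J|\to1$.

Next, $|y_{t_1}-c|+\eta\lesssim h_1=o(b)$. The count in (2) therefore lies between the visit counts of two deterministic intervals centered at $c$, of lengths $2b(1\pm o(1))$. Lemma 1(d) gives $\hat\omega/\omega\to1$. Lemma 1(c) now proves (i) and (ii).

For (iii), let $Z$ be the $\eta$-neighborhood of $\{|Q|\le a\}$. Since $\eta T\le N_*/T\to0$, we have $|Z|=o(1/T)$. If $t<\tau$ and $x_t\notin Z$, then (10) shows that $y_t\in\hat J$ exactly when $x_t\in J$, that is, when $t=\tau-1$.

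For any $L\ge1$, Lemma 1(a) and Markov's inequality bound the probability of visiting $Z$ before $\tau$ by $CLT|Z|+1/L$. Pass to the limit and then let $L\to\infty$. Finally, $\tau-1>N$ with probability tending to one. ∎

### D. Noise Robustness and Optimality

Now let $y_t=x_t+\sigma\xi_t$, where the $\xi_t$ are independent, identically distributed and independent of $x_0$. If $|\xi_t|\le1$, Theorems 1 and 2 apply with $\eta=\sigma$.

For standard Gaussian $\xi_t$, fix $\alpha\in(0,1)$ and run the test at time $N$ with

$$
\eta_N=\sigma\sqrt{2\log\bigl(4(N+1)^2/\alpha\bigr)} .
$$

The probability that $|\sigma\xi_t|>\eta_t$ for some $t$ is at most $\sum_{t\ge0}\alpha/(2(t+1)^2)<\alpha$. So the probability of ever raising a false alarm is below $\alpha$. Theorem 1(ii) holds with $\eta=\eta_N$ and an additional failure probability $\alpha$.

For the converse, assume that $\xi_t$ has an absolutely continuous density with finite Fisher information. Constants may now depend on this density. Examples are the Gaussian and the density $\cos^2(\pi\xi/2)$ on $[-1,1]$.

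**Theorem 3.** *Let $f_0\in\mathcal F(s,B)$ be any map with zero overshoot. For every sufficiently small $\varepsilon>0$, there is $f_1\in\mathcal F(s,2B)$ with the same $I$ and $U$, overshoot $\varepsilon$, and mean lifetime $T\asymp\varepsilon^{-1/2}$, with the following property. Write $\mathbb P_i$ for probability under $f_i$. For every $N\ge1$ and every possibly randomized event $E$ determined by $y_0,\dots,y_N$,*

$$
\mathbb P_1(E,\ \tau>N+1)\le\mathbb P_0(E)+C\min\left\{\frac N{T^{2/s}},\ \Bigl(\frac N{\sigma T^2}\Bigr)^{2/3}+\frac{N\log T}{T^2}\right\}. \tag{11}
$$

*Proof. Step 1: the perturbed map.* Let $\varphi\ge0$ be smooth, even, supported in $[-1,1]$ and nonincreasing on $[0,1]$, with $\varphi(0)=1$. Set

$$
f_1(x)=f_0(x)+\varepsilon\varphi\Bigl(\frac{x-c}w\Bigr),\qquad w^s=\varepsilon\max_{j\le s}\|\varphi^{(j)}\|_\infty .
$$

The $j$th derivative of the perturbation is at most $w^{s-j}$ in size, and its first derivative has the sign of $f_0'$ or vanishes. So (A1) and (A2) hold with $2B$, and $|f_1'|\ge|f_0'|$.

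On the bump $|x-c|\le w$, both maps have second derivative at most $-1/(2B)$. There the Schwarzian derivative of $f_1$ is at most $C/|x-c|-1/(C|x-c|^2)$. Passing to the coordinate $\chi$ adds only bounded terms, so (A3) holds for small $w$.

With the same initial point and noise, the two records agree until the orbit visits the bump. By Lemma 1(a), such a visit by time $N$ has probability $O(Nw)$. Since $w\asymp T^{-2/s}$, the first bound follows.

*Step 2: comparison of branches.* Let $g_a^i$ be the genuine return branches of $f_i$. They differ only in the last inverse step, which lands in $U$. Fix $z\in U$ and put $\zeta_i=g_a^i(z)$. These two points lie on the same side of $c$, and $f_0(\zeta_0)=f_1(\zeta_1)$. Hence $|\zeta_1-c|\ge|\zeta_0-c|$, and (A1) gives

$$
\frac{(\zeta_1-c)^2-(\zeta_0-c)^2}{2B}\le f_0(\zeta_0)-f_0(\zeta_1)\le\varepsilon .
$$

If $\zeta_1$ is outside the bump, the points and the derivatives coincide. Otherwise, concavity gives $|f_1'(\zeta_1)|\ge|f_0'(\zeta_1)|\ge|f_0'(\zeta_0)|$. In both cases,

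$$
|g_a^1(z)-g_a^0(z)|\le\frac{2B\varepsilon}{|g_a^1(z)-c|},\qquad |(g_a^1)'(z)|\le|(g_a^0)'(z)|. \tag{12}
$$

*Step 3: comparison of orbits.* Describe an orbit by its branch word $\mathbf a=(a_0,\dots,a_{M-1})$, where $S_{M-1}\le N<S_M$, and by its endpoint $z=z_M$. The pair $(\mathbf a,z)$ has density

$$
\pi_i(\mathbf a,z)=\frac{|(g_{a_0}^i\circ\cdots\circ g_{a_{M-1}}^i)'(z)|}{|U|}.
$$

This holds on the whole probability space for $i=0$, and on the event $\tau>N+1$ for $i=1$.

Compare the two orbits that have the same $(\mathbf a,z)$. Denote their return points by $z_k^i$, and put $\ell_j=|z_j^1-c|$. Replacing the branches one at a time, and using (4) and (12), gives

$$
|z_k^1-z_k^0|\lesssim\sum_{j=k}^{M-1}\theta^{j-k}\frac{\varepsilon}{\ell_j}.
$$

Between returns, the states are images of $z_{k+1}^i$ under $\psi_-^j$ or $\psi_+\psi_-^j$. These maps are common to both systems and have derivatives $O(\theta^j)$. Young's convolution inequality therefore yields

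$$
\sum_{t\le N}|x_t^1-x_t^0|^2\lesssim\sum_{j<M}\frac{\varepsilon^2}{\ell_j^2}. \tag{13}
$$

The derivative inequality in (12) and the distortion bound (4) give

$$
\log\frac{\pi_1}{\pi_0}\le D\sum_{k=1}^{M}|z_k^1-z_k^0|\lesssim\sum_{j<M}\frac\varepsilon{\ell_j}. \tag{14}
$$

*Step 4: comparison of records.* Let $E_i(\mathbf a,z)$ be the probability of $E$ given the $i$th orbit. Below, integrals include the sum over words. We have

$$
\mathbb P_1(E,\tau>N+1)-\mathbb P_0(E)\le\int(\pi_1-\pi_0)_++\int\pi_1|E_1-E_0| .
$$

Under $\pi_1$, there are at most $N+1$ points $z_j^1$ with $j<M$. Each has bounded density by Step 2 of Lemma 1. They lie outside $J$, so $\ell_j\gtrsim\sqrt\varepsilon$. Since $(\pi_1-\pi_0)_+\le\pi_1(\log(\pi_1/\pi_0))_+$, inequality (14) bounds the first integral by $CN\varepsilon\log(1/\varepsilon)$.

For a density with Fisher information $\mathcal I$, a shift by $\delta$ has squared Hellinger distance at most $\mathcal I\delta^2/4$. Squared Hellinger distance is subadditive on products, and Hellinger distance bounds total variation. Thus (13) gives

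$$
|E_1-E_0|\lesssim\frac1\sigma\Bigl(\sum_{j<M}\frac{\varepsilon^2}{\ell_j^2}\Bigr)^{1/2}.
$$

For any $\delta>0$, the set where some $\ell_j<\delta$ has $\pi_1$-mass $O(N\delta)$. On its complement, $\sum_j\varepsilon^2/\ell_j^2$ has integral $O(N\varepsilon^2/\delta)$. By the Cauchy–Schwarz inequality,

$$
\int\pi_1|E_1-E_0|\lesssim N\delta+\Bigl(\frac{N\varepsilon^2}{\delta\sigma^2}\Bigr)^{1/2}.
$$

The choice $\delta^3=\varepsilon^2/(N\sigma^2)$ gives $O((N\varepsilon/\sigma)^{2/3})$. Since $\varepsilon\asymp T^{-2}$, this proves (11). ∎

**Corollary.** *Let $A'$ be any stopping time of the record with $\mathbb P_0(A'<\infty)\le\alpha$. It may be designed with full knowledge of $f_0$ and $f_1$.*

*(i) If $\gamma\le1$ and $1\le N\le\gamma\min\{T,\;T^{2/s}+\sigma T^2\}$, then $\mathbb P_1(A'\le N)\le\alpha+C\gamma^{2/3}$.*

*(ii) If $T\to\infty$ and $\sigma T\to\infty$, then $\mathbb P_1(\tau-A'>\gamma T)\le\alpha+o(1)$ for every fixed $\gamma>0$.*

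*Proof.* (i) Apply (11) to $E=\{A'\le N\}$. Use the first bound if $\sigma T^2\le T^{2/s}$, and the second otherwise. Then add $\mathbb P_1(\tau\le N+1)\lesssim\gamma$.

(ii) Fix $L\ge1$. Cover $[0,LT]$ by consecutive blocks of length $\lfloor\gamma T/2\rfloor$, with last elements $N_j$. The number of blocks is bounded in terms of $L/\gamma$. Let $E^{(j)}$ be the event that $A'$ lies in block $j$.

For large $T$, the event $\gamma T+A'<\tau\le LT$ implies $E^{(j)}\cap\{\tau>N_j+1\}$ for some $j$. Apply (11) to each block and sum. The events $E^{(j)}$ are disjoint, so their $\mathbb P_0$-probabilities sum to at most $\alpha$. Each error term tends to zero. Finally, $\mathbb P_1(\tau>LT)\le1/L$, and $L$ is arbitrary. ∎

## IV. Discussion and Conclusion

For smooth unimodal return maps near a boundary crisis, Theorem 1 and the Corollary determine the order of the shortest record that reveals transience. For bounded noise as in Sec. III D, there are three regimes.

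| Measurement error | Record length | Advance warning |
|---|---|---|
| $\sigma\lesssim T^{2/s-2}$ | order $T^{2/s}$ | almost the whole lifetime |
| $T^{2/s-2}\lesssim\sigma\ll1/T$ | order $\sigma T^2$ | almost the whole lifetime |
| $\sigma\gg1/T$ | at least order $T$ | no fixed fraction of the lifetime, beyond chance |

The threshold $\sigma\asymp1/T$ is the width of the hole. Below it, a vanishing fraction of one transient certifies the coming collapse and determines the mean lifetime. Above it, the limit applies to every method, including Lyapunov indicators, occupancy statistics and trained predictors. In particular, at a fixed signal-to-noise ratio, the retrospective detection reported in [3] cannot in general be turned into a substantial advance warning for long transients.

The results have limits. They concern autonomous one-dimensional return maps with measurement noise. They apply to a flow, such as the oscillator of [3], only insofar as it reduces to such a map. A silent alarm does not prove that chaos is permanent, since a stable periodic orbit may lie inside $I$. The constants have not been optimized, no numerical tests were made, and a factor $\sqrt{\log T}$ remains between the bounds for Gaussian noise. The optimal warning time for higher-dimensional crises and for drifting parameters remains open.

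## Data Availability Statement

No data were generated or analyzed.

## References

1. Y.-C. Lai and T. Tél, *Transient Chaos* (Springer, 2011).
2. C. Grebogi, E. Ott and J. A. Yorke, Phys. Rev. Lett. **48**, 1507 (1982); **57**, 1284 (1986).
3. S. V. Manivelan, A. Velichko and I. Manimehan, "Unified geometry-guided ML-FTLE for tracking transient chaos from scalar time series," arXiv:2606.07385 (2026).
4. A. Velichko, N. N'Gbo and V.-T. Pham, arXiv:2608.05522 (2026).
5. I. M. Jánosi and T. Tél, Phys. Rev. E **49**, 2756 (1994); M. Dhamala, Y.-C. Lai and E. J. Kostelich, Phys. Rev. E **64**, 056207 (2001).
6. W.-X. Wang, R. Yang, Y.-C. Lai, V. Kovanis and C. Grebogi, Phys. Rev. Lett. **106**, 154101 (2011).
7. L.-W. Kong, H.-W. Fan, C. Grebogi and Y.-C. Lai, Phys. Rev. Research **3**, 013090 (2021); Z.-M. Zhai, C. Grebogi and Y.-C. Lai, arXiv:2605.04024 (2026).
8. A. Pershin, C. Beaume, K. Li and S. M. Tobias, "Can neural networks predict dynamics they have never seen?" arXiv:2111.06783 (2021).
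9. G. Keller and C. Liverani, J. Stat. Phys. **135**, 519 (2009); M. Demers and M. Todd, arXiv:1905.05457 (2019).
10. J. D. Farmer and J. J. Sidorowich, Physica D **47**, 373 (1991); E. J. Kostelich, Physica D **58**, 138 (1992).
11. S. Sternberg, Duke Math. J. **24**, 97 (1957).
12. W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993).
13. A. Korepanov, Z. Kosloff and I. Melbourne, "Explicit coupling argument for nonuniformly hyperbolic transformations," arXiv:1602.03795 (2016).
14. A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009).
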